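# A short proof of the 3/4-to-1/4 transition for the maximum of the Gaussian model of the zeta function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arguin, Dubach and Hartung found the second-order term of the maximum of a Gaussian model of $\log|\zeta|$ over intervals of length $(\log T)^\theta$, where $\theta=(\log\log T)^{-\alpha}$. We give a short proof of their theorem. The same argument covers fixed $\theta>0$ and gives an explicit error term. The upper bound counts level crossings under one straight barrier. The lower bound uses no barrier and no second moment method: the factor responsible for the transition comes from an exact identity for the Brownian bridge.

## 1. Introduction

Let $(G_p)$ be independent standard complex Gaussians indexed by the primes, with $\mathbb E|G_p|^2=1$. Put
$$
X_T(h)=\sum_{p\le T}\frac{\operatorname{Re}(G_p\,p^{-ih})}{\sqrt p},\qquad t=\log\log T .
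$$

**Theorem.** *Let $\theta=\theta(T)>0$ be bounded, with $\theta t/\log t\to\infty$. There is a constant $C$, depending only on $\sup\theta$, such that with probability tending to $1$ as $T\to\infty$,*
$$
\left|\max_{|h|\le(\log T)^\theta}X_T(h)-\sqrt{1+\theta}\;t+\frac{\log(t/\theta^2)}{4\sqrt{1+\theta}}\right|\le C\log\log t .
$$

If $\theta=t^{-\alpha}$ with $0<\alpha<1$, then $\log(t/\theta^2)=(1+2\alpha)\log t$. Hence
$$
\frac{\max_{|h|\le(\log T)^\theta}X_T(h)-\sqrt{1+\theta}\,\log\log T}{\log\log\log T}\longrightarrow-\frac{1+2\alpha}{4}\quad\text{in probability.}
$$
This is the main theorem of Arguin, Dubach and Hartung [ADH, Theorem 1.2]. For fixed $\theta>0$ the limit is $-1/(4\sqrt{1+\theta})$, which is their Theorem 1.1.

### Previous work

Harper [H2] introduced the model, with uniform phases in place of the $G_p$. For that model on a bounded interval, Arguin, Belius and Harper [ABH] obtained the correction $-\frac34\log t$. The two limits above are due to [ADH].

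For $\theta=t^{-\alpha}$, Chang [C] later established tightness of the recentred maximum, together with tail estimates. That result is sharper than the Theorem in this regime. For fixed $\theta>0$, Ouimet [O] recently obtained a Gumbel limit for $\zeta$ and for its random Euler product slightly to the right of the critical line.

### What is new

The contribution is the proof. The simplest earlier proof I know is that of [ADH], and its ingredients are replaced as follows.

| In [ADH] | Here |
|---|---|
| Chaining under two changes of measure | The fundamental theorem of calculus |
| Three ballot theorems, one with a logarithmic barrier | The reflection formula for one straight line, used only in the upper bound |
| A multiscale second moment with a barrier, over four ranges of distances | Kahane's inequality and a Brownian bridge identity |
| Decoupling of pairs of random walks | One use of the normal comparison inequality |
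| The prime number theorem with error term | Mertens' estimates, elementary bounds for $\zeta$, and a mean-square bound |
| Separate arguments for fixed and vanishing $\theta$ | One argument |

No result about maxima of branching or log-correlated processes is used. In particular, the tail estimate [ADH, Theorem 1.3], on which their upper bound rests, is bypassed rather than reproved.

Several ideas are borrowed. The barrier goes back to Bramson [B], and the crossing count is Rice's method. Identity (7) is the harmonic mean formula of Aldous [A]. Lemma 2 and its proof by cyclic symmetry are a form of an identity of Chaumont, Hobson and Yor [CHY]. Viewing a log-correlated field from a marked point as a Brownian motion in the logarithm of the distance is standard in multiplicative chaos. Harper [H1, H2] applied conditioning and normal comparison to prime sums of this kind.

## 2. Normalisation and standard tools

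Throughout, $T$ is large and implied constants depend only on $\sup\theta$, unless indicated. We use Mertens' estimates
$$
\sum_{p\le x}\frac1p=\log\log x+O(1),\qquad \sum_{p\le x}\frac{\log p}{p}\ll\log x\qquad(x\ge2).
$$

Let $H=(\log T)^\theta$ and $X=\sqrt2\,X_T$. Then $X$ is a centred stationary Gaussian process with covariance
$$
\mathbb E\,X(0)X(h)=K(h):=\sum_{p\le T}\frac{\cos(h\log p)}p .
$$
**From now on we keep $H$ unchanged and redefine $t=K(0)$ and $\theta=(\log H)/t$.** This changes $t$, and the centring in the Theorem, by $O(1)$. It also preserves the hypotheses. Thus $e^t\asymp\log T$, $|\log\theta|\ll\log t$, and $H=e^{\theta t}$ grows faster than any power of $t$.

Put $\gamma=\sqrt{2(1+\theta)}$ and define $m>0$ by
$$
\theta\,He^t\,t^{-1/2}e^{-m^2/(2t)}=1. \tag{1}
$$
Then $m^2=\gamma^2t^2-t\log(t/\theta^2)$, so
$$
m=\gamma t-\frac{\log(t/\theta^2)}{2\gamma}+o(1)=\gamma t+O(\log t).
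$$
Thus $m/\sqrt2$ is the centring in the Theorem, up to $o(1)$. We must show that, with probability tending to $1$,
$$
M:=\max_{|h|\le H}X(h)=m+O(\log\log t).
$$

Besides Doob's maximal inequality, we quote the following classical facts.

**Reflection formula** [KS, §4.3.C]. Let $B$ be a standard Brownian motion and let $\ell$ be affine with $\ell(0)>0$. Then
$$
\mathbb P\big(B_s<\ell(s)\ \forall s\le t\,\big|\,B_t=x\big)=1-e^{-2\ell(0)(\ell(t)-x)_+/t}\le\frac{2\ell(0)(\ell(t)-x)_+}{t}. \tag{2}
$$

**Kahane's inequality** [K]. Let $U,V$ be centred Gaussian vectors in $\mathbb R^n$. Fix weights $a_j>0$ and write $\Sigma_U=\sum_j a_je^{U_j-\mathbb EU_j^2/2}$. If $\mathbb EU_iU_j\le\mathbb EV_iV_j$ for all $i,j$, then $\mathbb EF(\Sigma_U)\le\mathbb EF(\Sigma_V)$ for every convex $F:[0,\infty)\to\mathbb R$ of at most polynomial growth.

We need the following consequence, for $\kappa\ge0$:
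$$
\mathbb EU_iU_j\le\mathbb EV_iV_j+\kappa\quad\forall i,j\qquad\Longrightarrow\qquad\mathbb E[1/\Sigma_U]\le e^{\kappa}\,\mathbb E[1/\Sigma_V]. \tag{3}
$$
To get it, add one independent $\mathcal N(0,\kappa)$ variable to all the $V_j$, take $F(x)=1/(x+\varepsilon)$, and let $\varepsilon\downarrow0$.

**Normal comparison inequality** (a special case of [LLR, Theorem 4.2.1]). Let $U,V$ be centred Gaussian vectors with all variances equal to $t$. Let $\mathcal P$ be the set of pairs $(i,j)$ with $\mathbb EU_iU_j>\mathbb EV_iV_j$. Suppose that both covariances lie in $[0,t/2]$ for these pairs. Then for all $w$,
$$
\mathbb P(\max U\le w)\le\mathbb P(\max V\le w)+\sum_{(i,j)\in\mathcal P}\exp\Big(-\frac{w^2}{t+\mathbb EU_iU_j}\Big). \tag{4}
$$

**Elementary bounds for $\zeta$** [T, §2.1 and Theorem 3.5]. Let $\operatorname{Re}z>1$. Then $|\zeta(z)|\asymp|z-1|^{-1}$ if $|z-1|\le\frac34$, and $|\zeta(z)|\ll\log(2+|\operatorname{Im}z|)$ if $|\operatorname{Im}z|\ge\frac12$.

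**Mean value theorem** [MV]. For any Dirichlet polynomial and any $L>0$,
$$
\int_{-L}^L\Big|\sum_n c_nn^{-ih}\Big|^2dh\ll\sum_n(L+n)|c_n|^2 .
$$

## 3. The upper bound

We first embed $X$ in continuous time. Cut $[0,t]$ into consecutive intervals of lengths $\frac12,\frac13,\frac15,\dots$, one for each prime $p\le T$. Set $\omega=\log p$ on the interval belonging to $p$. By Mertens, $\omega(s)\ll e^s$. With independent standard Brownian motions $B,\tilde B$, put
$$
X_s(h)=\int_0^s\cos(h\omega(r))\,dB_r+\int_0^s\sin(h\omega(r))\,d\tilde B_r,\qquad0\le s\le t.
$$
These integrals are finite sums, continuous in $s$ and smooth in $h$. Their covariance is
$$
\mathbb E\,X_{s_1}(h_1)X_{s_2}(h_2)=\int_0^{\min(s_1,s_2)}\cos\big((h_1-h_2)\omega(r)\big)\,dr ,
$$
so we may take $X=X_t$.

Write $X_s'=\partial_hX_s$. The $h_2$-derivative of the covariance vanishes at $h_1=h_2$. Hence, for each fixed $h$:

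- the path $r\mapsto X_r(h)$ is a standard Brownian motion;
- this whole path is independent of $X_s'(h)$, for each $s$;
- $\mathbb E|X_s'(h)|\le(\int_0^s\omega^2)^{1/2}\ll e^s$.

**Step 1: all paths stay below a line.** Define $\ell$ by
$$
\gamma\,\ell(s)=\theta t+(2+\theta)s+2\log t .
$$
Then $0<\ell(0)\ll\theta t$ and $\ell(t)=\gamma t+O(\log t)=m+O(\log t)$.

Apply $\max f\le f(0)+\int_{-H}^H|f'|$ to $f=e^{\gamma X_s}$. By the three properties above,
$$
\mathbb E\max_{|h|\le H}e^{\gamma X_s(h)}\ll He^s\,e^{\gamma^2s/2}=t^{-2}e^{\gamma\ell(s)}.
$$
The maximum on the left is a continuous submartingale in $s$. By Doob's inequality, for $1\le s\le t$,
$$
\mathbb P\Big(\max_{r\le s}\max_{|h|\le H}X_r(h)\ge\ell(s-1)\Big)\ll t^{-2}.
$$
Cover $[0,t]$ by $\lceil t\rceil$ intervals $[s-1,s]$. Since $\ell$ is increasing, the event
$$
\mathcal E=\{X_s(h)<\ell(s)\text{ for all }s\le t,\ |h|\le H\}
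$$
has probability $1-O(1/t)$.

**Step 2: count crossings.** Let $u=m+\log\log t$. If $M\ge u+1$ and $X(0)\le u$, then $X$ crosses the interval $[u,u+1]$. If $\mathcal E$ also holds, it follows that
$$
\int_{-H}^H|X'(h)|\,\mathbf 1\big\{u\le X(h)\le u+1,\ X_s(h)<\ell(s)\ \forall s\le t\big\}\,dh\ge1. \tag{5}
$$
The two factors in the integrand are independent. By (2), the indicator has expectation
$$
\ll t^{-1/2}e^{-u^2/(2t)}\cdot\theta\log t .
$$
Therefore, by (1), the integral in (5) has expectation
$$
\ll\theta He^t\,t^{-1/2}e^{-u^2/(2t)}\log t=e^{-(u^2-m^2)/(2t)}\log t\le(\log t)^{1-m/t}.
$$
This tends to $0$, because $m/t\ge\sqrt2-o(1)$. Also $\mathbb P(X(0)>u)\to0$ and $\mathbb P(\mathcal E)\to1$. Markov's inequality now gives
$$
\mathbb P(M\ge m+\log\log t+1)\to0 .\qquad\blacksquare
$$

## 4. The lower bound

We bound from below the chance of a high value in one short block. We then compare $X$ with a process built from independent blocks.

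### 4.1 Two lemmas

Put $v=3\log\log t$.

**Lemma 1.**

(a) *For $|h|\le\frac12$, we have $K(h)=t-\log(1+e^t|h|)+O(1)$.*

(b) *For $\frac12\le|h|\le H$, we have $K(h)\le\log t+O(1)$.*

(c) *Fix $A>0$. Any subset of $[-H,H]$ with spacings at least $e^{-t}$ contains $O_A(He^tt^{-A})$ points at which $K>v$.*

*Proof.* Let $\sigma=1+e^{-t}$. The Euler product gives
$$
\log|\zeta(\sigma+ih)|=\sum_pp^{-\sigma}\cos(h\log p)+O(1).
$$
By Mertens,
$$
\sum_{p\le T}(p^{-1}-p^{-\sigma})\le e^{-t}\sum_{p\le T}\frac{\log p}p\ll1,
$$
and consequently $\sum_{p>T}p^{-\sigma}=\log\zeta(\sigma)-t+O(1)\ll1$. Thus $K(h)=\log|\zeta(\sigma+ih)|+O(1)$ uniformly in $h$. Parts (a) and (b) follow from the bounds for $\zeta$ and from $\log H\ll t$.

For (c), note that $|K'|\le\sum_{p\le T}(\log p)/p\ll e^t$. So each point counted is the centre of an interval of length $e^{-t}$ on which $K\ge v-O(1)$. These intervals do not overlap.

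The primes up to $Q=\exp((\log t)^2)$ contribute at most $2\log\log t+O(1)$ to $K$. Hence $|\sum_{Q<p\le T}p^{-1-ih}|\ge1$ on the intervals. By the mean value theorem, their number is at most
$$
e^t\int_{-2H}^{2H}\Big|\sum_{Q<p\le T}p^{-1-ih}\Big|^2dh\ll e^t\sum_{Q<p\le T}\frac{H+p}{p^2}\ll He^t\Big(\frac1Q+\frac tH\Big).
$$
Both $Q$ and $H$ grow faster than any power of $t$. $\square$

The next lemma is the source of the factor $\theta$ in the lower bound.

**Lemma 2** (cf. [CHY]). *Let $b$ be a Brownian bridge from $0$ to $0$ on $[0,t]$, and let $\lambda,\eta>0$. Then*
$$
\mathbb E\Big[\Big(\int_0^te^{\lambda b(r)-\eta r}\,dr\Big)^{-1}\Big]\ge\eta .
$$

*Proof.* Extend $b$ with period $t$. The extension is centred Gaussian, and $\mathbb E(b(s+r)-b(s))^2=r(t-r)/t$ for all $s$ and all $0\le r\le t$. So it has stationary increments.

Let $I(s)=\int_s^\infty e^{\lambda b(r)-\eta r}\,dr$. Then
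$$
-\frac{I'(s)}{I(s)}=\Big(\int_0^\infty e^{\lambda(b(s+r)-b(s))-\eta r}\,dr\Big)^{-1}
$$
has the law of $1/I(0)$ for every $s$. Its integral over $0\le s\le t$ is $\log(I(0)/I(t))$, which equals $\eta t$ by periodicity. Taking expectations gives $\mathbb E[1/I(0)]=\eta$. The integral in the lemma is at most $I(0)$. $\square$

### 4.2 One block

Let $n=\lfloor e^t/2\rfloor$ and $D=\{e^{-t},2e^{-t},\dots,ne^{-t}\}\subset(0,\frac12]$.

**Proposition 3.** *Let $u=\lambda t$ with $\sqrt2<\lambda\le\gamma$, and put $\eta=\lambda^2/2-1$. Then*
$$
\mathbb P\big(\max_DX>u\big)\gg\eta\,e^t\,t^{-1/2}e^{-u^2/(2t)}. \tag{6}
$$

*Proof.* Let $N$ be the number of $h\in D$ with $X(h)>u$. With the convention $0/0=0$,
$$
\mathbb P(N\ge1)=\sum_{h\in D}\mathbb E\Big[\frac{\mathbf 1\{X(h)>u\}}N\Big]. \tag{7}
$$
It suffices to show that each term is $\gg\eta\,t^{-1/2}e^{-u^2/(2t)}$.

**Step 1: condition on one value.** Fix $h_1\in D$ and list $D$ as $h_1,\dots,h_n$ in order of distance from $h_1$. Then $(j-1)/2\le e^t|h_j-h_1|\le j-1$, and so $e^t|h_i-h_j|\le2\max(i,j)$. By Lemma 1(a),
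$$
d_j:=t-K(h_j-h_1)=\log j+O(1),\qquad K(h_i-h_j)\ge t-\max(d_i,d_j)-O(1).
$$
The Gaussian vector with coordinates
$$
Z_j=X(h_j)-(1-d_j/t)\,X(h_1)
$$
is independent of $X(h_1)$. Its covariance is $K(h_i-h_j)-(t-d_i)(t-d_j)/t$. Writing $c(r,s)=\min(r,s)-rs/t$, we obtain
$$
\mathbb EZ_iZ_j\ge c(d_i,d_j)-O(1),\qquad\mathbb EZ_j^2=c(d_j,d_j)+d_j. \tag{8}
$$

The event $\{u<X(h_1)\le u+1\}$ has probability $\gg t^{-1/2}e^{-u^2/(2t)}$. On this event $X(h_j)-u=Z_j-\lambda\log j+O(1)$, so
$$
N\le\sum_je^{\lambda(X(h_j)-u)}\ll S:=\sum_jj^{-\lambda^2}e^{\lambda Z_j}.
$$
Since $S$ is independent of $X(h_1)$, it remains to prove that $\mathbb E[1/S]\gg\eta$.

**Step 2: compare with a bridge.** On $[0,t]^2$, the function $c$ is the covariance of the Brownian bridge $b$. Put
$$
\beta_j=\int_j^{j+1}b(\log y)\,dy,\qquad1\le j\le n.
$$
In this integral $\log y=d_j+O(1)$, so $\mathbb E\beta_i\beta_j=c(d_i,d_j)+O(1)$. By (8),
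$$
\mathbb E\beta_i\beta_j\le\mathbb EZ_iZ_j+O(1),\qquad\mathbb EZ_j^2-\mathbb E\beta_j^2=\log j+O(1).
$$
Apply (3) with $U=\lambda\beta$, $V=\lambda Z$ and $a_j=j^{-\lambda^2}e^{\lambda^2\mathbb EZ_j^2/2}$. Then $\Sigma_V=S$. By Jensen's inequality,
$$
\Sigma_U\asymp\sum_jj^{-\lambda^2/2}e^{\lambda\beta_j}\ll\int_1^{e^t}y^{-1-\eta}e^{\lambda b(\log y)}\,dy=\int_0^te^{\lambda b(r)-\eta r}\,dr .
$$
Lemma 2 now gives $\mathbb E[1/S]\gg\mathbb E[1/\Sigma_U]\gg\eta$. $\square$

### 4.3 Many blocks

Let $\Gamma\subset[0,H]$ be the union of the blocks $k+D$, for integers $0\le k<\lfloor H\rfloor$. It has at most $He^t$ points, and different blocks are at distance at least $\frac12$.

Take independent copies $X^{(k)}$ of $X$ and an independent standard Gaussian $\xi$. Define
$$
Y(h)=\sqrt v\,\xi+\sqrt{1-v/t}\;X^{(k)}(h),\qquad h\in k+D .
$$

**Step 1: the maximum of $Y$ is large.** Apply Proposition 3 with $u=m-\log\log t$. Here $\lambda=u/t\le\gamma$ and $\eta=\theta+O((\log t)/t)\sim\theta$. By (6) and (1),
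$$
\mathbb P\big(\max_DX>u\big)\gg\frac{e^{(m^2-u^2)/(2t)}}H\ge\frac{\log t}H .
$$
There are $\lfloor H\rfloor$ independent copies. So, with probability tending to $1$, some $X^{(k)}$ exceeds $u$ on its block. Also $\mathbb P(\xi>-\sqrt v)\to1$. Therefore
$$
\mathbb P\big(\max_\Gamma Y\le w\big)\to0,\qquad\text{where }w:=(1-v/t)u-v=m-O(\log\log t). \tag{9}
$$

**Step 2: transfer to $X$.** Apply (4) on $\Gamma$ with $U=X$ and $V=Y$. Both have variance $t$.

Within a block, the covariance of $Y$ is $v+(1-v/t)K$. This is at least $K$, because $K\le t$. Between blocks, the covariance of $Y$ is $v$. Thus $\mathcal P$ consists of the pairs $(h,h')$ in different blocks with $K(h-h')>v$.

By Lemma 1(b), these pairs have $K(h-h')\le2\log t\le t/2$. So (4) applies, and each pair contributes at most
$$
\exp\Big(-\frac{w^2}{t+2\log t}\Big)=e^{-\gamma^2t+O(\log t)}=(He^t)^{-2}\,t^{O(1)} .
$$
Lemma 1(c), applied to $\Gamma-h'$ for each $h'\in\Gamma$, shows that $|\mathcal P|\ll_A(He^t)^2t^{-A}$ for every $A$. Hence the sum in (4) tends to $0$. By (9),
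$$
\mathbb P(M\le w)\le\mathbb P\big(\max_\Gamma X\le w\big)\to0 .
$$
Together with Section 3, this proves the Theorem. $\blacksquare$

**Remark.** The bound $K(h)=O(1/|h|)$ for $|h|>1$, stated in [ADH, §1.2], does not hold on these long intervals. Indeed, the mean of $K(h)\cos(h\log2)$ over $[0,H]$ is $\frac14+O(t/H)$. This is why we use the averaged statement in Lemma 1(c).
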